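\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\U{\mathcal U}
\newcommand\w{\omega}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}

\begin{document}
\title[Hausdorff dimension without uniform contraction]
{Rigorous Bounds for Hausdorff Dimension without Uniform Contraction:
The Optimal Cost for $C^r$ Iterated Function Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Nussbaum obtained rigorous upper and lower bounds, a distance
$O(N^{-2})$ apart on a mesh of $N$ points, for the Hausdorff dimension $d$ of
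the invariant set of a uniformly contracting $C^3$ iterated function system on
the line. We remove the contraction hypothesis and find the exact order of the
work required for $C^r$ systems with disjoint images, for every integer
$r\ge2$. Suppose that the neutral periodic points have order at most
$\beta\le r-1$, with $\beta$ attained. Then $d$ can be enclosed in an interval
of length $\eps$ using $O(\eps^{-\gamma})$ evaluations and arithmetic
operations, where $\gamma$ is the larger of $d/(r-1)$ and
$1/[(1+1/\beta)(d+r-1)-2]$. A logarithmic factor appears when these two numbers
coincide. We prove a matching lower bound for all deterministic algorithms.
If a neutral point is flat to order $r$, no upper bound smaller than $1$ can be
certified. The scheme is a power method on positive atomic measures.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about the work needed to bound, rigorously and from both sides,
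the Hausdorff dimension of the invariant set of an iterated function system on
an interval. The maps have only finitely many derivatives, and we do not assume
that the compositions of any fixed length are contractions.

Let $I=[0,1]$, fix an integer $r\ge2$, and put $\alpha=r-1$. By a
\emph{system} we mean a finite family $\Theta=\{\theta_j:j\in\B\}$ of at least
two $C^r$ maps of $I$ into itself, with nonvanishing derivatives and pairwise
disjoint images. For a word $\w=j_1\cdots j_k$ write
$\theta_\w=\theta_{j_1}\circ\cdots\circ\theta_{j_k}$, and let
\[
K=\bigcap_{k\ge1}\bigcup_{\w\in\B^k}\theta_\w(I),\qquad d=\dim_H(K).
\]
If $K$ contains an interval, then $d=1$. Otherwise we call $\Theta$
\emph{admissible}. This is the same as saying that
$\max_{\w\in\B^k}|\theta_\w(I)|\to0$.

In an admissible system each $\theta_\w$ has a single fixed point $z$, and
$|\theta_\w'(z)|\le1$. If equality holds, $\w$ and $z$ are called
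\emph{neutral}. Their \emph{order} is the least $\beta\in\{1,\dots,\alpha\}$
for which $(\theta_\w\circ\theta_\w)^{(1+\beta)}(z)\ne0$, and they are
\emph{flat} if there is no such $\beta$. By a theorem of Ma\~n\'e, recalled in
Section~\ref{sec:prelim}, there are only finitely many neutral points.

Falk and Nussbaum \cite{FN} assume that $r\ge3$ and that all compositions of
some fixed length are contractions. The operator
$f\mapsto\sum_j|\theta_j'|^sf\circ\theta_j$ then has a positive $C^2$
eigenfunction, and $d$ is the value of $s$ at which the eigenvalue is $1$.
From a priori bounds on the derivatives of the eigenfunction they construct,
on a mesh of size $h$, two nonnegative matrices whose spectral radii enclose
the eigenvalue and differ by $O(h^2)$. Accuracy $\eps$ thus takes about
$\eps^{-1/2}$ mesh points. Higher order versions were given in \cite{FN2} and
\cite{Brown}, and a version for conformal systems in $\mathbb R^n$ in
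\cite{CLUW}. For $C^r$ maps the eigenfunction is $C^\alpha$, and interpolating
it to accuracy $\eps$ on a uniform mesh takes about $\eps^{-1/\alpha}$ points.

When there is a neutral point, the spectral radius of this operator is at least
$1$ for every $s$, and the method does not apply. One can pass to an infinite,
uniformly contracting system, as in \cite{MU2}. For analytic maps, Vytnova and
Wormell \cite{VW} and De Leo \cite{DL} have combined this device with
polynomial test functions, as in \cite{PV}, and with summation formulas for the
tails, and have certified hundreds of digits. See \cite{Wormell} and \cite{KWW}
for related computations with intermittent interval maps. We know of no
corresponding result for maps of finite smoothness with neutral points, and of
no lower bound for the work that they require.

We use the real number model of computation (see \cite{Novak}). An algorithm is
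deterministic, may store finitely many constants, and learns about its input
through \emph{evaluations}. An evaluation returns
$\theta_j(x),\dots,\theta_j^{(r)}(x)$ for an adaptively chosen $j$ and $x$.
The \emph{cost} is the total number of evaluations, arithmetic operations
(including real powers, logarithms and integer parts), comparisons and memory
accesses. An algorithm is \emph{valid} on a class of systems if, for each
member of the class and each $\eps\in(0,1/2)$, it returns an interval of length
at most $\eps$ that contains the dimension.

Suppose that $\Theta$ has no flat point. Let $p=1+1/\beta$, where $\beta$ is
the largest order of a neutral point, and let $p=\infty$ if there is no neutral
point. We shall see that $1/p<d<1$. Put
\[
\gamma_1=\frac d\alpha,\qquad \gamma_2=\frac1{p(d+\alpha)-2},\qquad
\Phi(\eps)=\begin{cases}
\eps^{-\max\{\gamma_1,\gamma_2\}},&\gamma_1\ne\gamma_2,\\
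\eps^{-\gamma_1}(\log1/\eps)^{1+\gamma_1},&\gamma_1=\gamma_2.
\end{cases}
\]
Given a $C^r$ ball about $\Theta$, let $\U$ be the set of all admissible
systems in it. Let $\U_0$ consist of the members of $\U$ for which every
neutral word of $\Theta$ is again neutral and has the same order.

\begin{thm}
\label{thm:main}
Let $\Theta$ be an admissible system with no flat point, and let the ball be
sufficiently small.

{\rm(i)} There is an algorithm, valid on $\U$, whose cost on $\Theta$ is
$O(\Phi(\eps))$. It has the same property on every member of $\U_0$, with
$\Phi$ formed from the dimension of that member.

{\rm(ii)} There is $c>0$ such that, for all small $\eps$, every algorithm valid
on $\U$, or merely on $\U_0$, makes at least $c\,\Phi(\eps)$ evaluations on
$\Theta$.
\end{thm}

Flat points have to be excluded.

\begin{thm}
\label{thm:flat}
Let $\Theta$ be an admissible system with a flat point. However small the ball,
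every interval returned on $\Theta$ by an algorithm valid on $\U$ has right
endpoint at least $1$.
\end{thm}

A $C^\infty$ system whose neutral points have finite orders, one of them at
least $r$, has $d<1$ and is flat as a $C^r$ system. For such a system the
bounds cannot converge.

Both $\gamma_1$ and $\gamma_2$ are less than $1/\alpha$. So even with neutral
points our total cost is of smaller order than the number of mesh points
mentioned above for contracting systems. The exponent $\gamma_1$ is the one to
be expected from integrating a $C^\alpha$ function over a set of dimension $d$;
a similar exponent occurs in \cite{BCC}. The exponent $\gamma_2$ comes from the
slow passage of orbits toward a neutral point, and it can dominate. For
example, take $r=3$, as in \cite{FN}, and
\begin{equation}
\label{example}
\theta_1(x)=x/(1+x),\qquad\theta_2(x)=1-a+ax,\qquad 0<a<1/2.
\end{equation}
The best accuracy that can be certified at cost $N$ is of order $N^{-2/d}$ if
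$d>(\sqrt5-1)/2$, and of order $N^{-2-2d}$ if $d<(\sqrt5-1)/2$.

Like the scheme of \cite{FN}, ours rests on positivity and on a priori
derivative bounds. We apply the power method to the adjoint of the induced
operator of \cite{MU2}, acting on atomic measures. The number of atoms is kept
down by Carath\'eodory's theorem, which preserves positivity and any given
number of local moments. This is the recombination procedure that Litterer and
Lyons \cite{LL} use in stochastic cubature. Close to a neutral point we cross
many iterates at once by extrapolation, an idea familiar from projective
integration \cite{GK}. The lower bound follows Bakhvalov's method of hiding
bumps between the evaluation points (see \cite{Novak}). The additional
difficulty here is that the bumps move the invariant set.

Our results concern exact arithmetic, and we have not implemented the scheme.
We do not treat the planar examples of \cite{FN}.

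The paper is arranged as follows. Section~\ref{sec:prelim} introduces the
induced system, and Section~\ref{sec:scheme} describes the scheme. The theory
behind it is deferred to Sections~\ref{sec:local}--\ref{sec:error}, which prove
Theorem~\ref{thm:main}(i) for inputs in $\U_0$. Section~\ref{sec:near} extends
the algorithm to $\U$. The lower bounds are proved in Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:prelim}

We write $\|f\|$ for the sup norm and $\|f\|_l$ for the norm of $C^l(I)$.
Positive constants $C$ and $c$ may change from line to line, and $X\asymp Y$
means $cY\le X\le CY$.

\begin{thm}[Ma\~n\'e \cite{Mane}; see also {\cite[Chapter III]{MS}}]
\label{thm:mane}
Let $F$ be a $C^2$ map of a compact interval into itself, and let $\Lambda$ be
a compact set without critical points such that $F(\Lambda)\subset\Lambda$.
All periodic points in $\Lambda$ of sufficiently large period are hyperbolic
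and repelling. If every periodic point in $\Lambda$ is hyperbolic and
repelling, then $|(F^k)'|>2$ on $\Lambda$ for some $k$.
\end{thm}

Let $\Theta$ be admissible, and let $F$ be a $C^2$ map of a larger interval
that equals $\theta_j^{-1}$ on each $\theta_j(I)$. Taking $\Lambda=K$, we see
that there are finitely many neutral points. Fix $q$ such that each of them is
the fixed point $z_j$ of a word $j\in\A:=\B^q$ with $\theta_j'(z_j)=1$, and let
$\N\subset\A$ be the set of these words. If there are none, take $q=1$. From
now on we regard $\A$ as the alphabet. This does not change $K$, and it
multiplies costs by a constant. The \emph{induced alphabet} is
\[
\E=(\A\setminus\N)\cup\{j^ni:\ j\in\N,\ i\in\A\setminus\{j\},\ n\ge1\}.
\]
The intervals $\theta_e(I)$, $e\in\E$, are disjoint. The limit set of
$\{\theta_e:e\in\E\}$ is dense in $K$ and omits only countably many of its
points. We shall use the following hypotheses, in which $\kappa<1$.

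\smallskip
\noindent(H2.1) For $j\in\A$ we have $\|\theta_j\|_r\le C_0$ and
$|\theta_j'|\ge1/C_0$, and the intervals $\theta_j(I)$ are at least $1/C_0$
apart.

\noindent(H2.2) $\|\theta_\w'\|\le C_0\kappa^k$ for all $k\ge1$ and
$\w\in\E^k$.

\begin{lem}
\label{lem:induce}
Let $\Theta$ be admissible. There are $C_0$ and $\kappa$ such that
{\rm(H2.1)} and {\rm(H2.2)} hold for every system
$\{\tilde\theta_j:j\in\A\}$ sufficiently $C^r$ close to
$\{\theta_j:j\in\A\}$. Such a system is admissible if each $\tilde\theta_j$,
$j\in\N$, has only one fixed point.
\end{lem}

\begin{proof}
Hypothesis (H2.1) is clear. Each $\log|\theta_j'|$ is Lipschitz. Hence
$\|\theta_\w'\|\le C\min|\theta_\w'|$ whenever the intervals $\theta_\xi(I)$,
with $\xi$ a nonempty suffix of $\w$, have total length at most $2$. Two such
intervals are disjoint unless one suffix is a prefix of the other. In
particular, the inequality holds for $\w=j^ni$ with $i\ne j$.

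Call a maximal run of a letter of $\N$ \emph{long} if its length is at least
$n_0$, where $n_0\ge2$. Suppose first that $\w$ ends in a long run $j^n$ and
has no other long run, and let $i\ne j$. The suffixes of $\w i$ that are
shorter than $j^ni$ give disjoint intervals. So do the remaining suffixes,
because $j^ni$ occurs only once in $\w i$. Thus
$|\theta_\w'|\le C|\theta_\w(I)|$ on $\theta_i(I)$, with $C$ independent of
$n_0$. The right side tends to $0$ as the length of $\w$ grows, and we fix
$n_0$ so that it never exceeds $1/2$.

Suppose next that $\w$ has no long run. The points of $K$ whose codes have no
long run form a compact $F^q$-invariant set $\Lambda$ without neutral points.
By Theorem~\ref{thm:mane}, $|(F^{qk})'|>2$ on a neighborhood of $\Lambda$ for
some $k$. For each suffix $\xi$ of $\w$ the interval $\theta_\xi(I)$ meets
$\Lambda$, so it lies in that neighborhood once $\xi$ is long enough. Hence
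$\|\theta_\w'\|\to0$ as the length of $\w$ grows.

A word over $\E$ does not end in a long run. Cutting it after each long run, we
obtain pieces of the first kind followed by one piece of the second kind. A
long word has either many pieces or a long piece. So there is $k$ such that
$\|\theta_\w'\|\le1/4$ for all $\w\in\E^k$.

For a nearby system and $n\ge n_1$ we have
$\|\tilde\theta_{j^ni}'\|\le C|\tilde\theta_j^{n_1}(I)|$. This is as small as
we please if $n_1$ is large and the system is close enough. Also, all
$\|\tilde\theta_e'\|$ are bounded. Only finitely many words of $\E^k$ contain
no letter $j^ni$ with $n\ge n_1$. It follows that
$\|\tilde\theta_\w'\|\le1/2$ on $\E^k$ for all sufficiently close systems,
which gives (H2.2). Finally, if the increasing map $\tilde\theta_j$ has one
fixed point, then $|\tilde\theta_j^n(I)|\to0$. Together with (H2.2), this
proves admissibility.
\end{proof}

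For all these systems $\sum_n\|\theta_{j^ni}'\|\le C$. The chain rule and
(H2.2) therefore give
\begin{equation}
\label{dist}
\|(\log|\theta_\w'|)'\|\le C\qquad\text{for all words $\w$ over $\E$}.
\end{equation}
Define
\[
L_sf=\sum_{e\in\E}|\theta_e'|^sf\circ\theta_e,\qquad
\lambda_s=\lim_{k\to\infty}\|L_s^k1\|^{1/k}\in(0,\infty].
\]
If $f$ is positive and continuous, $\lambda_s$ lies between the infimum and the
supremum of $L_sf/f$. The same applies to $L_s^k$. By \eqref{dist} and (H2.2),
if $s\le1$ and $\lambda_s<\infty$, then
\begin{equation}
\label{growth}
L_s^k1\asymp\lambda_s^k,\qquad \lambda_{s+u}\le\kappa^u\lambda_s\quad(u\ge0).
\end{equation}
Bowen's formula for infinite, uniformly contracting conformal systems with
bounded distortion and the open set condition \cite[Theorem 3.15]{MU1} applies
to $\E^k$ for large $k$. It states that
\begin{equation}
\label{bowen}
d=\inf\{s\ge0:\lambda_s<1\}.
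\end{equation}

Assume now that $\Theta$ has no flat point. Let $\beta_j$ be the order of
$z_j$, and put $p_j=1+1/\beta_j$. Then $p\le p_j\le2$ and
$p_j\alpha\ge\alpha+1$. By Taylor's theorem, if the ball is small and $C_0$ is
large, each member of $\U_0$ also satisfies the following hypothesis.

\smallskip
\noindent(H2.3) For $j\in\N$, the function $\theta_j-\id$ and its first
$\beta_j$ derivatives vanish at a point $z_j$, and
$|\theta_j(x)-x|\ge|x-z_j|^{1+\beta_j}/C_0$ on $I$.
\smallskip

Until the end of Section~\ref{sec:error} we use only (H2.1)--(H2.3). The
constants used by the algorithm depend only on $r$, $|\A|$, $C_0$, $\kappa$ and
the $\beta_j$.

When working with one $j\in\N$, we write $\theta=\theta_j$, translate so that
$z_j=0$, and put
\[
\sigma(x)=|\theta(x)-x|,\qquad n(x)=|x|^{-\beta_j}\ge1.
\]
We call $n(x)$ the \emph{depth} of $x$. With $n=n(x)$,
\begin{equation}
\label{loc}
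\sigma(x)\asymp|x|/n=n^{-p_j},\qquad
|(\theta-\id)^{(l)}(x)|\le C|x|^{1-l}/n\quad(0\le l\le r).
\end{equation}
Hence $n(\theta(x))-n(x)\asymp1$ and $|(\log\sigma)'(x)|\le C/|x|$. Since
$\sigma(\theta(x))/\sigma(x)$ is a value of $\theta'$ between $\theta(x)$ and
$x$,
\begin{equation}
\label{der}
(\theta^k)'(x)=\frac{\sigma(\theta^k(x))}{\sigma(x)}\,
e^{O(|\theta^k(x)-x|)}\asymp\Big(\frac n{n+k}\Big)^{p_j}.
\end{equation}
In particular, $\|\theta_{j^ni}'\|\asymp n^{-p_j}$, and the points of
$\theta_{j^ni}(I)$ have depth comparable to $n$.

It follows that $\lambda_s<\infty$ for $s>1/p$, and that we can fix
$s_0\in(1/p,1)$ with $\min L_{s_0}1>1$. The intervals $\theta_e(I)$ miss a gap
of length $1/C_0$, so \eqref{dist} gives
$\sum_e|\theta_{\w e}(I)|\le(1-c)|\theta_\w(I)|$. Hence $\lambda_1<1$. By
H\"older's inequality, $\log\lambda_s$ is convex. We conclude that $s_0<d<1$,
that $\lambda_d=1$, and that
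\begin{equation}
\label{slope}
\log(1/\kappa)\,|s-d|\le|\log\lambda_s|\le C|s-d|,\qquad s_0\le s\le1.
\end{equation}

\section{The approximation scheme}
\label{sec:scheme}

Fix $s\in[s_0,1]$. An \emph{atomic measure} $\mu$ is a finite sum of point
masses with positive weights, and $\mu(f)$ denotes $\int f\,d\mu$. Let
$T_jf=|\theta_j'|^sf\circ\theta_j$, so that
$T_j^*\delta_x=|\theta_j'(x)|^s\delta_{\theta_j(x)}$. Put $M=4r$.

\subsection{Reduction of atomic measures}
Given $M+1$ atoms, there is a nonzero change of weights that preserves the
integrals of all polynomials of degree less than $M$. A suitable multiple of it
removes one atom and leaves the other weights nonnegative. By repeating this we
replace any atomic measure by one that has the same polynomial integrals and is
carried by at most $M$ of the original atoms. The cost is proportional to the
number of atoms.

To \emph{reduce $\mu$ at scale $h$} is to do this in each cell $[kh,(k+1)h)$.
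If, on the atoms of each cell, $w$ is within $\eta$ of a polynomial of degree
less than $M$, then reduction changes $\mu(w)$ by at most $2\eta\mu(1)$.

For $\ell=1,2,4,\dots$ we also need a measure
$\Gamma_\ell=\sum_lc_l\delta_{k_l}$, with at most $M$ atoms in
$\{0,\dots,\ell-1\}$, that integrates these polynomials as counting measure on
that set does. We obtain $\Gamma_{2\ell}$ from two translates of $\Gamma_\ell$
at bounded cost.

\subsection{Long steps}
Let $j\in\N$. A \emph{long step of length $\ell$} acts on a moving atom
$a\delta_x$ as follows. Let $P$ be the Taylor polynomial of degree $r$ of
$\theta_j$ at $x$. Let $X$ and $Y$ be the polynomials of degree less than $M$
with
\[
X(k)=P^k(x),\qquad Y(k)=(P^k)'(x),\qquad 0\le k<M,
\]
where $P^k$ is the $k$th iterate. We \emph{deposit} the measure
$a\sum_lc_lY(k_l)^s\delta_{X(k_l)}$, and we replace the moving atom by
$aY(\ell)^s\delta_{X(\ell)}$. The cost is bounded independently of $\ell$.

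\subsection{The power method}
For small $h>0$ put
\[
t=s+\alpha,\qquad b_j=p_j-1/t,\qquad b=p-1/t,\qquad H_n=hn^{-1/t}.
\]
Let $N_j$ be the largest power of $2$ not exceeding $h^{-1/b_j}$. Thus
$n^{p_j}H_n=hn^{b_j}$ lies in $[h,1]$ for $1\le n\le N_j$, and it is comparable
to $1$ for $n=N_j$. Let $B=1+2\alpha/(ps_0-1)$ and $\nu=1/(2B)$. We define an
approximation $\M_{s,h}\mu$ to $L_s^*\mu$ in four stages.
\begin{enumerate}
\item Compute $T_i^*\mu$ for every $i\in\A$, and deposit it if $i\notin\N$.
\item For each $j\in\N$, start from $\pi_0=\sum_{i\ne j}T_i^*\mu$. For
$n=1,\dots,N_j$ let $\pi_n$ be $T_j^*\pi_{n-1}$, reduced at scale $H_n$ if $n$
is a power of $2$. Deposit $\pi_1,\dots,\pi_{N_j-1}$.
\item Move each atom of $\pi_{N_j}$ by long steps. At position $x$ compute
$\hat n=|\theta_j(x)-x|^{-1/p_j}$. If $\hat n\ge N_j^B$, discard the atom.
Otherwise make a long step whose length is the least
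$\ell\in\{1,2,4,\dots\}$ with $\ell\ge(\hat n/N_j)^{1+\nu}$.
\item Add all the deposits, and reduce the sum at scale $h$.
\end{enumerate}

Both the error and the cost are governed by
\[
S(s,h)=\sum_{1\le n\le h^{-1/b}}n^{-sb},
\]
with $S=1$ if $\N$ is empty. We record three properties of this sum. With
$N=h^{-1/b}$ we have $h^\alpha N^{1-sb}=N^{2-pt}$ and $h^{-s}N^{1-sb}=N$.
Since $pt\ge3$ and $1/\alpha\le b\le2$,
\begin{equation}
\label{small}
h^\alpha S(s,h)\le Ch^{1/3}.
\end{equation}
Next, if $|s-d|\log(1/h)\le A$, then replacing $s$ by $d$ in any of the
exponents changes the sum by a factor bounded in terms of $A$. Finally, take
$s=d$. Then $db-1$ has the sign of $\gamma_1-\gamma_2$, and $S(d,h)$ is
comparable to $1$, $\log N$ or $N^{1-db}$ according as this sign is positive,
zero or negative. Therefore, with constants that may depend on $d$,
\begin{equation}
\label{Phi}
h^\alpha S(d,h)\asymp\eps\quad\Longrightarrow\quad
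h^{-d}S(d,h)\asymp\Phi(\eps).
\end{equation}

The following theorem is proved in Section~\ref{sec:error}.

\begin{thm}
\label{thm:power}
There are $h_0,\zeta\in(0,1)$ and $C_1$ with the following property. Let
$s\in[s_0,1]$ and $h_k=\zeta^kh_0$. Let $\mu_0$ be a unit point mass in $I$,
and let $\mu_{k+1}=\M_{s,h_k}\mu_k$. Then
\begin{equation}
\label{enclose}
\Big|\frac{\mu_{k+1}(1)}{\mu_k(1)}-\lambda_s\Big|\le C_1h_k^\alpha S(s,h_k).
\end{equation}
If $|s-d|\log(1/h_k)\le A$, the cost of computing $\mu_1,\dots,\mu_{k+1}$ is at
most $C_Ah_k^{-d}S(d,h_k)$.
\end{thm}

\subsection{Bounds for the dimension}
\label{subsec:bisect}
Suppose that $d$ is known to lie in a subinterval of $[s_0,1]$ with length
$\eta$ and midpoint $s$. Iterate until \eqref{enclose} gives $\log\lambda_s$
with error at most $\frac14\eta\log(1/\kappa)$. By \eqref{slope},
$d\ge s-\eta/4$ if the computed value is nonnegative, and $d\le s+\eta/4$
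otherwise. So the interval shrinks by the factor $3/4$.

At the last iteration $h_k^\alpha S(s,h_k)\asymp\eta$. By \eqref{small},
$|s-d|\log(1/h_k)\le C\eta\log(2/\eta)$, which is bounded. By \eqref{Phi}, the
cost is $O(\Phi(\eta))$. We start from $[s_0,1]$ and repeat until
$\eta\le\eps$. The cost bounds grow geometrically, so their sum is
$O(\Phi(\eps))$. This is the algorithm of Theorem~\ref{thm:main}(i) for inputs
in $\U_0$.

\begin{remark}
In \eqref{example}, $\lambda_s$ is continuous in $(s,a)$ for $s>1/2$ and
$0<a\le1/2$. It tends to $0$ with $a$, and $\lambda_1=1$ when $a=1/2$. Hence
$d$ takes every value in $(1/2,1)$, and all three relations between $\gamma_1$
and $\gamma_2$ occur.
\end{remark}

\section{Estimates near a neutral point}
\label{sec:local}

Fix $j\in\N$, $s\in[s_0,1]$ and $f$ with $\|f\|_\alpha\le1$. If no
approximations were made, a unit moving atom at $x$ would contribute
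\[
w(x)=\sum_{k\ge0}(T_j^kf)(x)
\]
to the integral of $f$. The $\alpha$th derivative of $w$ may be as large as
$n(x)|x|^{-\alpha}$, and this bound is too weak for our purpose. The next lemma
shows that the largest part of $w$ is analytic, so that extra moments remove
it.

\begin{lem}
\label{lem:local}
Let $x\in I\setminus\{0\}$ and $n=n(x)$. Then
\begin{gather}
\label{high}
|(\theta^k)^{(l)}(x)|\le C|x|^{1-l}(\theta^k)'(x)\qquad(k\ge0,\ 1\le l\le r),\\
\label{wbound}
|w(x)|\le Cn,\qquad|w'(x)|\le Cn/|x|.
\end{gather}
If $0<H\le c|x|$, there is a polynomial $Q$ of degree less than $M$ such that
\begin{equation}
\label{wpoly}
|w-Q|\le Cn^2H^\alpha+Cn(H/|x|)^M\qquad\text{on }I\cap[x-H,x+H].
\end{equation}
\end{lem}

\begin{proof}
Put $x_k=\theta^k(x)$ and $D_k=(\theta^k)'(x)$. By \eqref{der},
\begin{equation}
\label{sums}
\frac{D_k|x|}{|x_k|}\asymp\frac n{n+k},\qquad
\sum_kD_k^s\le Cn,\qquad\sum_kD_k^\alpha\le Cn.
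\end{equation}
Let $P_k$ be the Taylor polynomial of degree $r$ of $\theta$ at $x_k$, and let
$\Psi_k=P_{k-1}\circ\cdots\circ P_0$. By \eqref{loc}, on a complex disc
$|z-x_k|\le c|x_k|$ the function $P_k'$ has no zero and
\begin{equation}
\label{logP}
|(\log P_k')'|\le\frac C{|x_k|(n+k)}.
\end{equation}

We claim that $|\log(\Psi_k'/D_k)|\le1$ on the disc $|z-x|\le c_1|x|$, if $c_1$
is small. Suppose this holds for all indices $l<k$. Then
$|\Psi_l(z)-x_l|\le ec_1D_l|x|\le Cc_1|x_l|\,n/(n+l)$, and \eqref{logP} gives
\[
|\log(\Psi_k'(z)/D_k)|\le Cc_1\sum_{l<k}\frac n{(n+l)^2}\le Cc_1\le1.
\]
This proves the claim. The maps $\Psi_k$ and $\theta^k$ have the same
derivatives at $x$ up to order $r$, so Cauchy's estimates give \eqref{high}.
Then \eqref{wbound} follows from \eqref{sums}.

Let $E_k$ be the maximum of $|\log(\theta^k)'-\log\Psi_k'|$ on
$I\cap[x-H,x+H]$. Both derivatives are comparable to $D_k$ there. So on this
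interval $|\theta^k-x_k|\le CD_kH$ and $|\theta^k-\Psi_k|\le CD_kHE_k$. Since
$|\theta'(y)-P_k'(y)|\le C|y-x_k|^\alpha$, we obtain from \eqref{logP} that
\[
E_{k+1}\le\Big(1+\frac{Cn}{(n+k)^2}\Big)E_k+C(D_kH)^\alpha.
\]
Therefore $E_k\le CnH^\alpha$ for all $k$.

Let $f_k$ be the Taylor polynomial of degree $\alpha$ of $f$ at $x_k$. On the
same interval,
\[
|T_j^kf-(\Psi_k')^sf_k\circ\Psi_k|\le CD_k^s\,nH^\alpha.
\]
So $w$ is within $Cn^2H^\alpha$ of $\sum_k(\Psi_k')^sf_k\circ\Psi_k$. This sum
is holomorphic and bounded by $Cn$ on the disc $|z-x|<c_1|x|$. For
$H\le c_1|x|/2$, its Taylor polynomial of degree $M-1$ satisfies
\eqref{wpoly}.
\end{proof}

\begin{lem}
\label{lem:long}
Consider a long step from $x$, with $n=n(x)$ and $1\le\ell\le cn$. Put
\[
u=(\ell/n)^rn^{1-\alpha/\beta_j}+(\ell/n)^M\le2(\ell/n)^2.
\]
For the integers $0\le k\le\ell$ we have $X(k)\in I$, $Y(k)>0$, and
\begin{equation}
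\label{XY}
|X(k)-\theta^k(x)|\le Cu|x|,\qquad|Y(k)-(\theta^k)'(x)|\le Cu,
\end{equation}
provided that $2x\in I$. In that case also
\begin{equation}
\label{longerr}
\Big|w(x)-\sum_lc_lY(k_l)^sf(X(k_l))-Y(\ell)^sw(X(\ell))\Big|\le Cnu.
\end{equation}
\end{lem}

\begin{proof}
Write $X_k=P^k(x)$ and $Y_k=(P^k)'(x)$. In the coordinate $\tau$ given by
$y=x(1+\tau)$, the map $P$ is $\tau\mapsto\tau+R(\tau)/n$. By \eqref{loc}, the
polynomial $R$ has bounded coefficients. For $k\le\ell$, both $X_k$ and
$\theta^k(x)$ stay within $C\Delta$ of $x$, where $\Delta=\ell|x|/n$, and
$Y_k\asymp1$. In that range
\[
|\theta-P|\le C\Delta^r,\quad|\theta'-P'|\le C\Delta^\alpha,\quad
|P'-1|\le C/n,\quad|P''|\le C/(n|x|).
\]
Summing along the orbit, we obtain
\begin{equation}
\label{surr}
|X_k-\theta^k(x)|\le C\ell\Delta^r,\qquad
|Y_k-(\theta^k)'(x)|\le C\ell\Delta^\alpha.
\end{equation}
Note that $\ell\Delta^\alpha$ is the first term of $u$.

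For $s'\in[0,1]$ let $Ug=(P')^{s'}g\circ P-g$. In the coordinate $\tau$, the
$C^l$ norm of $Ug$ on a subinterval of $[-1,1]$ is at most $C/n$ times the
$C^{l+1}$ norm of $g$ on an interval longer by $C/n$ at each end. Hence
$|U^Mg|\le Cn^{-M}\|g\|_{C^M[-1,1]}$ for $|\tau|\le1/2$. The $M$th forward
difference of the sequence $Y_k^{s'}g(X_k)$ is $Y_k^{s'}(U^Mg)(X_k)$. By
Newton's interpolation formula, for $k\le\ell$ this sequence differs by at most
$C(\ell/n)^M\|g\|_{C^M[-1,1]}$ from the polynomial that interpolates its first
$M$ terms.

The choices $(s',g)=(0,\tau)$ and $(1,1)$, together with \eqref{surr}, give
\eqref{XY}. Thus $X(k)$ lies between $x/2$ and $2x$, and $Y(k)>0$.

Now take $s'=s$, and let $g$ be the Taylor polynomial of degree $\alpha$ of $f$
at $x$. We find that $k\mapsto(T_j^kf)(x)$ is within $Cu$ of a polynomial of
degree less than $M$. So its integral against $\Gamma_\ell$ is within $C\ell u$
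of $\sum_{k<\ell}(T_j^kf)(x)$. Since $w=\sum_{k<\ell}T_j^kf+T_j^\ell w$,
inequality \eqref{longerr} follows from \eqref{XY} and \eqref{wbound}.
\end{proof}

\section{The positive eigenfunction and coverings of $K$}
\label{sec:eigen}

\begin{lem}
\label{lem:gap}
There is $\kappa_1<1$ such that, for $s\in[s_0,1]$ and $\hat L=L_s/\lambda_s$,
\[
\|\hat L^{k+1}1-\hat L^k1\|_\alpha\le C\kappa_1^k.
\]
Consequently $v_s=\lim\hat L^k1$ satisfies $L_sv_s=\lambda_sv_s$,
$v_s\asymp1$ and $\|v_s\|_\alpha\le C$.
\end{lem}

\begin{proof}
We first show that $|\theta_\w^{(l)}|\le C|\theta_\w'|$ for $1\le l\le r$ and
all words $\w$ over $\E$. For single letters this follows from \eqref{high}.
Suppose it holds for all words up to some order $l\le\alpha$. The function
$\log|\theta_\w'|$ is a sum of terms $\log|\theta_e'|\circ\theta_\xi$, where
$\xi$ runs over the proper suffixes of $\w$. The $l$th derivative of such a
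term is $O(\|\theta_\xi'\|)$. By (H2.2) the sum of these derivatives is
bounded, which gives the order $l+1$.

Leibniz's rule and \eqref{growth} now give
\begin{equation}
\label{LY}
\|\hat L^kf\|_\alpha\le C\|f\|+C\kappa^k\|f\|_\alpha.
\end{equation}

As in \cite{FN}, consider the cone $\mathcal K_a$ of functions with
$0\le f(x)\le e^{a|x-y|}f(y)$ for all $x,y$. By \eqref{dist} and (H2.2), for
suitable $a$ and $k_0$ the cone $\mathcal K_{a/2}$ contains
$\hat L^{k_0}\mathcal K_a$ and every $\hat L^k1$. Its diameter in Hilbert's
projective metric of $\mathcal K_a$ is at most $a+2\log3$. By Birkhoff's
theorem \cite{Birkhoff} (see also \cite{Liverani}), $\hat L^{k_0}$ contracts
this metric by the factor $\tanh((a+2\log3)/4)$. So the oscillation of
$\log(\hat L^{k+1}1/\hat L^k1)$ decays exponentially. The number $1$ lies
between the extreme values of the quotient, so $\|\hat L^{k+1}1-\hat L^k1\|$
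decays exponentially.

By \eqref{LY}, the functions $f=\hat L^{k+1}1-\hat L^k1$ are bounded in
$C^\alpha$. Applying \eqref{LY} to them, with $k$ or $k+1$ iterations, gives
exponential decay in $C^\alpha$.
\end{proof}

\begin{lem}
\label{lem:cover}
Let $0<\rho\le1$. Then $K$ can be covered by $C\rho^{-d}$ intervals of length
$\rho$. Moreover, there is a set $W(\rho)$ of at least $c\rho^{-d}$ words over
$\E$ whose intervals $\theta_\w(I)$ are disjoint and have lengths comparable to
$\rho$.
\end{lem}

\begin{proof}
We may assume $\rho<1$. Write $m(\w)=\|\theta_\w'\|$, so that
$m(\w\xi)\asymp m(\w)m(\xi)$. Recall that $L_d^k1\asymp1$. By extending words
to a common length, we see that $\sum m(\w)^d\le C$ over any set of words none
of which is a prefix of another. By (H2.2), the words with
$\eta/2<m(\w)\le\eta$ form a bounded number of such sets, so there are at most
$C\eta^{-d}$ of them. Since $d>s_0>1/p$,
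\begin{equation}
\label{parents}
\sum_{m(\w)>\rho}m(\w)^{1/p}\le C\rho^{1/p-d}.
\end{equation}

Consider next the letters $e\in\E$ with $m(e)\le\eta$, where $\eta\le C$. If
$e=j^ni$, then $n\ge c\eta^{-1/p_j}$, and $\theta_e(I)$ lies within
$C\eta^{1-1/p_j}$ of $z_j$. So the intervals of all these letters are covered
by $C\eta^{-1/p}$ intervals of length $\eta$, and the sum of $m(e)^d$ over them
is at most $C\eta^{d-1/p}$.

Let $W$ be the set of words with $m\le\rho$ all of whose proper prefixes have
$m>\rho$. Every sufficiently long word has exactly one prefix in $W$, so
$\sum_Wm^d\ge c$. A member of $W$ has the form $\w e$, with $m(\w)>\rho$ and
$m(e)\le C\rho/m(\w)$. The members with a given $\w$ are covered by
$C(m(\w)/\rho)^{1/p}$ closed intervals of length $\rho$. Thus \eqref{parents}
gives the first assertion.

Similarly, the members of $W$ with $m\le\rho/A$ contribute at most
\[
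C\sum_{m(\w)>\rho}m(\w)^d\Big(\frac\rho{A\,m(\w)}\Big)^{d-1/p}\le CA^{1/p-d}
\]
to $\sum_Wm^d$. Take $A$ to be a large constant, and let $W(\rho)$ consist of
the other members.
\end{proof}

\section{Error and cost of the scheme}
\label{sec:error}

\begin{lem}
\label{lem:deep}
Let $h$ be small, and let $a_0\delta_{x_0}$ be an atom of $\pi_{N_j}$.
Stage {\rm(3)} moves it in $O(N_j)$ long steps. Its deposits lie in $I$, within
$Ch$ of $K$. If $\|f\|_\alpha\le1$, the integral of $f$ against them differs
from $a_0w(x_0)$ by at most $Ca_0N_j^{2-p_j\alpha}$.
\end{lem}

\begin{proof}
Write $N=N_j$. We have $n(x_0)\asymp N$, and $\hat n\asymp n(x)$ at every
position $x$. The atom lies on the same side of $z_j$ as some $\theta_i(I)$
with $i\ne j$, so the condition $2x\in I$ holds at large depth. When
$n=n(x)\asymp2^kN$ and the atom has not been discarded,
\[
\ell/n\asymp2^{k\nu}/N\le CN^{-1/2}.
\]
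So Lemma~\ref{lem:long} applies. By \eqref{XY} and $nu\le2\ell^2/n$, the step
increases the depth by an amount comparable to $\ell$. There are therefore
$O(2^{-k\nu}N)$ steps in the $k$th dyadic range of depths, and $O(N)$ steps in
all.

Since $\beta_j\le\alpha$ and $M=4r$, the sum of $u$ over the $k$th range is at
most
\begin{equation}
\label{usum}
C(\ell/n)^\alpha n^{1-\alpha/\beta_j}+C(\ell/n)^{M-1}
\le C2^{k\nu\alpha}N^{1-p_j\alpha}.
\end{equation}
The sum of $u$ over all steps is thus at most
$CN^{\alpha/2+1-p_j\alpha}\le C$.

Let $a$ be the current weight. By \eqref{der} and \eqref{XY}, a step multiplies
$a\sigma(x)^{-s}$ by $\exp O(|X(\ell)-x|+u)$. The product of these factors is
bounded, so $a\le Ca_0(N/n)^{p_js}$. By \eqref{longerr} and \eqref{usum}, the
total error of the steps is at most
\[
Ca_0N^{2-p_j\alpha}\sum_{k\ge0}2^{k(1-p_js+\nu\alpha)}.
\]
The series is bounded, because $\nu\alpha\le(ps_0-1)/4$. Discarding the atom
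causes an error of at most $Can\le Ca_0N^{1-2\alpha}$, which is smaller.

Finally, the deposits have depth at least $cN$. On their side of $z_j$ lies the
$\theta_j$-orbit of a point of $K\cap\theta_i(I)$. At these depths its spacing
is at most $CN^{-p_j}\le Ch$.
\end{proof}

\begin{prop}
\label{prop:step}
For small $h$ and $s\in[s_0,1]$, the measure $\mu'=\M_{s,h}\mu$ satisfies
\begin{equation}
\label{step}
|\mu'(f)-\mu(L_sf)|\le Ch^\alpha S(s,h)\,\mu(1)\|f\|_\alpha.
\end{equation}
Each of its atoms either lies within $Ch$ of $K$ or has the form $\theta_e(y)$,
with $e\in\E$ and $y$ an atom of $\mu$. Suppose that $\mu$ has at most
$Ah^{-d}$ atoms, listed in order and all within $Ah$ of $K$, and that
$|s-d|\log(1/h)\le A$. Then $\mu'$ can be computed, with its atoms in order, at
cost at most $C_Ah^{-d}S(d,h)$.
\end{prop}

\begin{proof}
Normalize so that $\mu(1)=\|f\|_\alpha=1$. Stage (1) is exact, and stage (4)
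has error at most $Ch^\alpha$ times the deposited mass. The letters $j^ni$ with
a given $j\in\N$ contribute $(T_j^*\pi_0)(w)$ to $\mu(L_sf)$, and
$\pi_n(w)=\pi_n(f)+(T_j^*\pi_n)(w)$. So the error of stage (2) is the sum of
the changes in the integral of $w$ caused by the reductions.

Reduction creates no new positions. Hence the atoms of $\pi_n$ lie in
$\theta_j^n(\operatorname{supp}\pi_0)$. Each such atom $x$ has depth comparable
to $n$, and
\begin{equation}
\label{ratio}
H_n/|x|\le C\min\{1/n,\,hn\}\le Ch^{1/2}.
\end{equation}
The $n$th application of $T_j^*$ multiplies the integral of $\sigma^{-s}$ by
$\exp O(n^{-p_j})$. A reduction at time $n$ multiplies it by $\exp O(1/n)$.
Since reductions occur only at powers of $2$, this integral stays bounded.
Thus $\pi_n(1)\le Cn^{-p_js}$.

By \eqref{ratio}, and since $|x|\ge c/n$, we have
$(H_n/|x|)^M\le CH_n^\alpha n^{2\alpha-M}$. So the first term of \eqref{wpoly}
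dominates, and the reduction at time $n$ causes an error of at most
\[
Cn^{2-p_js}H_n^\alpha=Ch^\alpha n^{1-sb_j}.
\]
Lemma~\ref{lem:deep} gives the same bound, with $n=N_j$, for stage (3). As
$b_j\ge b$, the sum of these bounds over $n=1,2,4,\dots,N_j$ is at most
$Ch^\alpha S(s,h)$. Taking $f=1$ shows that the deposited mass is bounded, and
\eqref{step} follows. The assertion about the atoms has also been proved.

We turn to the cost. The atoms of $\pi_0$ are within $C_Ah$ of $K$. By
Lemma~\ref{lem:cover} they are covered by $C_A(hn^{b_j})^{-d}$ subintervals of
the $\theta_i(I)$, $i\ne j$, each of length at most $hn^{b_j}$. The images of
these under $\theta_j^n$ have length at most $CH_n$. So after the reduction at
time $n$, and until the next one, there are at most $C_A(hn^{b_j})^{-d}$ atoms.
The cost of stage (2) is therefore at most
\[
C_Ah^{-d}\sum_{j\in\N}\sum_{n\le N_j}n^{-db_j}\le C_Ah^{-d}S(d,h).
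\]
No sorting is needed there, because the maps are monotone.

The measure $\pi_{N_j}$ has at most $C_A$ atoms, and
$N_j\le\sum_{n\le N_j}(hn^{b_j})^{-d}$. So stage (3) obeys the same bound. In
stage (4) the cell indices are integers of size at most $1/h$. Since $d>s_0$, a
bounded number of passes of radix sort groups the atoms within the stated cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Choose $\zeta<1$ with $\zeta^\alpha>\max\{\kappa,\kappa_1\}$. Put
$\eps_k=h_k^\alpha S(s,h_k)$ and $\hat\mu_k=\lambda_s^{-k}\mu_k$. Taking
$f=v_s$ in \eqref{step}, and using the positivity of the measures, we get
$\hat\mu_{k+1}(v_s)=\hat\mu_k(v_s)(1+O(\eps_k))$. By \eqref{small}, we can
choose $h_0$ so small that $\hat\mu_k(1)\asymp1$ for all $k$.

Let $f_0=\hat L1-1$. Since $S$ increases as $h$ decreases,
$\eps_l\le\zeta^{-\alpha(k-l)}\eps_k$ for $l\le k$. Repeated use of
\eqref{step}, with Lemma~\ref{lem:gap}, gives
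\[
|\hat\mu_k(f_0)|\le\|\hat L^kf_0\|
+C\sum_{l<k}\eps_l\|\hat L^{k-1-l}f_0\|_\alpha\le C\eps_k.
\]
As $\hat\mu_{k+1}(1)-\hat\mu_k(1)=\hat\mu_k(f_0)+O(\eps_k)$, this proves
\eqref{enclose}.

Each atom of $\mu_k$ has the form $\theta_\w(y)$, where $\w\in\E^{k-l}$ and $y$
is within $Ch_l$ of $K$, for some $l\le k$. By (H2.2) and $\zeta>\kappa$, it is
within $Ch_k$ of $K$. By stage (4) and Lemma~\ref{lem:cover}, $\mu_k$ has at
most $Ch_k^{-d}$ atoms. So the cost bound of Proposition~\ref{prop:step} applies
at each iteration. These bounds grow geometrically, and the last one dominates
their sum.
\end{proof}

\section{Systems near a neutral one}
\label{sec:near}

We now finish the proof of Theorem~\ref{thm:main}(i) by allowing an arbitrary
input $\tilde\Theta\in\U$, in which the neutral points need not persist. We keep
the sets $\N$ and $\E$ of $\Theta$, and we may assume that $\N\ne\emptyset$.
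Finitely many terms of $L_{s_0}1$ have sum greater than $1$ on $I$, so
$\tilde\lambda_{s_0}>1$ if the ball is small.

\begin{lem}
\label{lem:tail}
For $\tilde\Theta\in\U$, $j\in\N$, $i\ne j$ and $s\in[s_0,1]$,
\[
\sum_{n\ge N}\|\tilde\theta_{j^ni}'\|^s\le C|\tilde\theta_j^N(I)|^{c}.
\]
\end{lem}

\begin{proof}
Let $\tilde\sigma=|\tilde\theta_j-\id|$, and let $x_n=\tilde\theta_j^n(x)$ for
some $x\in\tilde\theta_i(I)$. The first equality in \eqref{der} remains valid,
so $\|\tilde\theta_{j^ni}'\|\asymp\tilde\sigma(x_n)$. The interval between
$x_n$ and $x_{n+1}$ has length $\tilde\sigma(x_n)$, and
$\tilde\sigma\le C\tilde\sigma(x_n)$ on it. So the sum is at most
$C\int_{\tilde\theta_j^N(I)}\tilde\sigma^{s_0-1}$.

The derivative $\tilde\theta_j^{(1+\beta_j)}$ is bounded away from zero on a
fixed neighborhood of $z_j$, and $\tilde\sigma\ge c$ elsewhere. A divided
difference at $\beta_j+2$ well separated points of $\{\tilde\sigma\le u\}$
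shows that this set has measure at most $Cu^{1/(1+\beta_j)}$. The lemma follows
with the exponent $1-(1+\beta_j)(1-s_0)$, which is positive because
$s_0>1/p_j$.
\end{proof}

Let $\eta>0$ be small. For each $j\in\N$ we choose a point $z_j'\in I$. A
neutral point of odd order in an admissible system must be an endpoint of $I$,
so for odd $\beta_j$ we take $z_j'$ to be the endpoint $z_j$. For even
$\beta_j$ we find $z_j'$ within $\eta$ of the fixed point of $\tilde\theta_j$,
by bisection. This costs $O(\log1/\eta)$. Let $Q_j$ be the Taylor polynomial of
degree $\beta_j$ of $\tilde\theta_j-\id$ at $z_j'$. If
$\tilde\Theta\in\U_0$, the coefficients of all the $Q_j$ are at most $C_2\eta$
in modulus, for a fixed constant $C_2$. The algorithm tests whether this is so.

Suppose that the test succeeds. Let $\chi_j$ be a fixed piecewise polynomial
$C^r$ cutoff function equal to $1$ near $z_j$. Put
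$\bar\theta_j=\tilde\theta_j-\chi_jQ_j$ for $j\in\N$, and
$\bar\theta_j=\tilde\theta_j$ for the other $j\in\A$. If the ball and $\eta$
are small, $\bar\theta_j(x)-x$ has the sign of $z_j'-x$ for $j\in\N$, and
(H2.3) holds at $z_j'$. This follows from Taylor's theorem near $z_j$, and from
closeness to $\theta_j$ elsewhere. By Lemma~\ref{lem:induce}, $\bar\Theta$ is
an admissible system satisfying (H2.1)--(H2.3) with uniform constants. Its maps
can be evaluated at bounded cost, so Section~\ref{sec:scheme} encloses its
dimension $\bar d$.

To compare $\bar d$ with $\tilde d$, take $s=\bar d$ and
$N=\lceil\eta^{-1/3}\rceil$. The maps $\bar\theta_j^l$ are uniformly Lipschitz
by \eqref{der}. So for $n\le N$ the maps $\tilde\theta_{j^ni}$ and
$\bar\theta_{j^ni}$ differ by $O(N\eta)$, and the logarithms of the moduli of
their derivatives differ by $O(N^2\eta)$. Also
$|\tilde\theta_j^N(I)|\le CN^{-1/\beta_j}+CN\eta$. With Lemma~\ref{lem:tail},
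this gives $\tilde L_s\bar v_s=(1+O(\eta^c))\bar v_s$. Hence
$\tilde\lambda_s=1+O(\eta^c)$. By \eqref{growth} and \eqref{bowen},
$|\tilde d-\bar d|\le C\eta^c$.

Take $\eta$ to be a small multiple of a fixed power of $\eps$, so that
$|\tilde d-\bar d|\le\eps/4$. Enclose $\bar d$ in an interval of length
$\eps/2$, and enlarge it by $\eps/4$ on each side. All the mesh sizes used
satisfy $|\tilde d-\bar d|\log(1/h)\le C$. So $\bar d$ may be replaced by
$\tilde d$ in the cost bounds of Section~\ref{subsec:bisect}, and the cost on
each member of $\U_0$ is $O(\Phi(\eps))$.

If the test fails, then $\tilde\Theta\notin\U_0$, and we only need the
algorithm to terminate correctly. The lengths $|\tilde\theta_j^N(I)|$ can be
computed, and they tend to $0$. By Lemma~\ref{lem:tail}, we can compute
$(\tilde L_s^k1)(0)$ to any accuracy by direct summation. By \eqref{growth},
this determines $\log\tilde\lambda_s$ to within $C/k$. The procedure of
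Section~\ref{subsec:bisect} then encloses $\tilde d$. This completes the proof
of Theorem~\ref{thm:main}(i).

\section{Lower bounds}
\label{sec:lower}

In this section constants may depend on $\Theta$ and on the ball. Both proofs
replace the original maps by $\tilde\theta_k=\theta_k\circ g$, $k\in\B$, where
$g$ is a diffeomorphism of $I$ that is $C^r$ close to the identity. If $g$
agrees with the identity to order $r$ at every evaluation point used on
$\Theta$, the algorithm returns the same interval for $\tilde\Theta$.

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
We use the notation of Section~\ref{sec:scheme}, with $s=d$ and $h$ small.
Choose $j\in\N$ with $p_j=p$, and a letter $i\ne j$. Let $\F$ be the family of
intervals
\[
J=\theta_\xi(I),\qquad\xi=j^ni\,\w,\qquad1\le n\le h^{-1/b},\quad\w\in W(hn^b).
\]
We call $n$ the level of $J$. If $\N$ is empty, take instead $\xi\in W(h)$,
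with level $1$. The intervals are disjoint, $|J|\asymp H_n$, and by
Lemma~\ref{lem:cover},
\begin{equation}
\label{count}
\#\F\ge ch^{-d}S(d,h).
\end{equation}
Let $\rho_J$ be the distance from $J$ to the neutral points, or $1$ if there
are none. Then
\begin{equation}
\label{three}
|J|\ge ch^r,\qquad|J|/\rho_J\le Ch^{1/2},\qquad\sum_{n\ge1}H_n^r\le Ch^r.
\end{equation}
The first inequality holds because $n^{1/t}\le h^{-1/(pt-1)}\le1/h$. The second
follows from \eqref{ratio}. The third holds because $t=d+\alpha<r$.

\emph{The perturbation.} Fix a word $\w_0$ over $\E$ with
$J_0=\theta_{\w_0}(I)\subset(0,1)$. This interval has positive distance from
$K\setminus J_0$. So there is $\phi_0\in C_c^\infty(0,1)$ with $\phi_0(x)=x$ on
a neighborhood of $J_0$, and $\phi_0=0$ on a neighborhood of the compact set
$K\setminus J_0$. For $J=\theta_\xi(I)\in\F$ put
\[
J^\circ=\theta_\xi(J_0),\qquad
\phi_J=\pm\tau|J|^r\,\phi_0\circ\theta_\xi^{-1}\quad\text{on }J.
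\]
Here the sign is that of $\theta_\xi'$, and $\tau>0$ is a small constant
independent of $h$. The derivative bounds in the proof of Lemma~\ref{lem:gap}
give $\|\phi_J\|_r\le C\tau$.

Suppose that an algorithm valid on $\U_0$ makes at most $\#\F/2$ evaluations on
$\Theta$. Let $\F'$ consist of the intervals of $\F$ that contain no evaluation
point. Put $\phi=\sum_{J\in\F'}\phi_J$ and $g=\id+\phi$. Then $g$ preserves
each $J$ and is the identity near every neutral point. For $l\in\N$, Taylor's
theorem gives $|\tilde\theta_l(x)-\theta_l(x)|\le o(1)|x-z_l|^r$ as $\tau\to0$,
uniformly in $h$. By (H2.3), no new fixed point appears. So
Lemma~\ref{lem:induce} shows that $\tilde\Theta\in\U_0$ for small $\tau$.

Since $K\cap J=\theta_\xi(K)$ and $|J|\ge ch^r$, there is $c_1>0$, independent
of $\tau$ and $h$, with the following property.

\smallskip
\noindent$(*)$ Let $y\in K$, $\tilde y\in I$ and $|\tilde y-y|\le c_1h^r$. If
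$y\in J^\circ$ for some $J\in\F'$, then $\tilde y\in J$ and
$\phi'(\tilde y)\ge c\tau|J|^\alpha$. Otherwise $\phi$ vanishes near
$\tilde y$.
\smallskip

\emph{Comparison of orbits.} Every word over $\B$ can be written as
$\w=\w'\w''l^n$. Here $\w'$ has fewer than $q$ letters of $\B$, $\w''\in\E^m$
for some $m$, and the last factor, with $l\in\N$, may be absent. By (H2.2),
\eqref{dist}, \eqref{der} and \eqref{high},
\begin{equation}
\label{anyword}
\|\theta_\w'\|\le C\kappa^m,\qquad
|(\log|\theta_\w'|)'|\le C/\rho_J\quad\text{on each }J\in\F.
\end{equation}

Fix $y_0\in K$ and a word $\w$ over $\B$. Let $y_0,y_1,\dots$ and
$\tilde y_0=y_0,\tilde y_1,\dots$ be the points obtained by applying its
letters one at a time, from the right, in $\Theta$ and in $\tilde\Theta$. Let
$G_{k,l}$ be the unperturbed composition that takes $y_l$ to $y_k$.
Telescoping gives
\begin{equation}
\label{tele}
\tilde y_k-y_k=\sum_{l<k}
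\big[G_{k,l}(g(\tilde y_l))-G_{k,l}(\tilde y_l)\big].
\end{equation}

We claim that $|\tilde y_k-y_k|\le c_1h^r$ for all $k$. Assume this for $l<k$.
By $(*)$, the $l$th term of \eqref{tele} vanishes unless $y_l$ lies in some
$J\in\F'$. It is then at most $C\tau\|G_{k,l}'\|H_n^r$, where $n$ is the level
of $J$. If $\N$ is empty, the sum is at most $C\tau h^r$ by (H2.2).

Otherwise consider one residue class of $l$ modulo $q$, along which the $y_l$
form an orbit of the maps indexed by $\A$. Group the times at which
$y_l\in\theta_j(I)$ into maximal consecutive stretches. Each level occurs at
most once in a stretch, so by \eqref{three} the sum of $H_n^r$ over a stretch
is at most $Ch^r$. If $m$ further stretches begin before time $k$, the word of
$G_{k,l}$ has at least $m$ changes of letter over $\A$. A letter of $\E$
accounts for at most two changes, so $\|G_{k,l}'\|\le C\kappa^{m/2}$ by
\eqref{anyword}. Again the sum is at most $C\tau h^r$. The claim follows if
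$\tau$ is small.

If $\w$ has $k$ letters, the same telescoping gives
\[
\log\frac{|\tilde\theta_\w'(y_0)|}{|\theta_\w'(y_0)|}
=\sum_{l<k}\Big[\log g'(\tilde y_l)
+\log\frac{|G_{k,l}'(g(\tilde y_l))|}{|G_{k,l}'(\tilde y_l)|}\Big].
\]
By $(*)$, the $l$th term is zero unless $y_l\in J^\circ$ with $J\in\F'$. In
that case it is at least $c\tau|J|^\alpha-C\tau|J|^r/\rho_J$, by
\eqref{anyword}. By \eqref{three}, for small $h$ we obtain
\begin{equation}
\label{gain}
\log\frac{|\tilde\theta_\w'(y_0)|}{|\theta_\w'(y_0)|}
\ge c\tau\sum_{J\in\F'}|J|^\alpha\,\#\{l<k:y_l\in J^\circ\}.
\end{equation}

\emph{The change in dimension.} Choose $\w\in\E^m$ at random, with probability
proportional to $|\theta_\w'(y_0)|^d$. By \eqref{dist} and \eqref{growth}, a
given string $\xi'$ over $\E$ occurs at a given position where it fits with
probability comparable to $\|\theta_{\xi'}'\|^d$. Let
$J=\theta_{j^ni\w_1}(I)$. Every occurrence of a string $(j^{n'}i)\w_1\w_0$ with
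$n'\ge n$ produces a visit of the orbit to $J^\circ$. So, for large $m$, the
expected number of visits is at least
\[
cm\sum_{n'\ge n}(n')^{-pd}\|\theta_{\w_1}'\|^d\ge cm\,n|J|^d.
\]
The last bound also holds, with $n=1$, when $\N$ is empty.

Now $n|J|^{d+\alpha}\asymp h^t$. By Jensen's inequality, \eqref{gain} and
\eqref{count},
\[
\log\tilde\lambda_d=\lim_{m\to\infty}\frac1m
\log\frac{(\tilde L_d^m1)(y_0)}{(L_d^m1)(y_0)}
\ge c\tau h^t\,\#\F'\ge c\tau h^\alpha S(d,h).
\]
Applying \eqref{slope} to $\tilde\Theta$, we get
$\tilde d-d\ge c_2h^\alpha S(d,h)$, with $c_2$ independent of $h$ and of the
algorithm.

Given a small $\eps$, choose $h$ with $\eps<c_2h^\alpha S(d,h)\le C\eps$. An
interval of length $\eps$ cannot contain both $d$ and $\tilde d$. So the
algorithm must make more than $\#\F/2$ evaluations. By \eqref{count} and
\eqref{Phi}, this number is at least $c\,\Phi(\eps)$. \qed

\subsection{Proof of Theorem~\ref{thm:flat}}
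Translate so that the flat point is $z_j=0$. Choose $i\in\A\setminus\{j\}$, and
reflect if necessary so that $\theta_i(I)$ lies to the right of $0$. Let $\w$
be the shortest word over $\B$ that fixes $0$. Put $R=\theta_\w$ if
$\theta_\w'(0)=1$, and $R=\theta_\w\circ\theta_\w$ otherwise. Then $R-\id$ and
its first $r$ derivatives vanish at $0$.

Fix an integer $m\ge r$ and a smooth function $\chi$ with $0\le\chi\le1$,
$\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. For $x\ge0$ let
\[
G(x)=\chi(x/\eta)(x-x^{1+m})+(1-\chi(x/\eta))R(x).
\]
Then $0<G(x)<x$ for $x>0$. By flatness, $G\to R$ in $C^r$ as $\eta\to0$. Let
$g=R^{-1}\circ G$ on $[0,\eta]$, and $g=\id$ elsewhere. This is a $C^r$
diffeomorphism which agrees with the identity to order $r$ at $0$, and which
tends to the identity in $C^r$. Take $\eta$ so small that $(0,\eta]$ contains
none of the finitely many evaluation points.

Let $l\in\N$. On each side of $z_l$, in a neighborhood independent of $\eta$,
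the map $\tilde\theta_l$ either equals $\theta_l$ or is conjugate to an iterate
of $G$. Outside that neighborhood it has no fixed point if $\eta$ is small. So
$\tilde\Theta\in\U$ by Lemma~\ref{lem:induce}.

Immediately to the right of $0$, the map $\tilde\theta_j$ is an iterate of
$x-x^{1+m}$. As in \eqref{der}, $\|\tilde\theta_{j^ni}'\|\asymp n^{-1-1/m}$,
with constants depending on $m$ and $\eta$. Hence $\tilde\lambda_s=\infty$ for
$s\le m/(m+1)$, and $\tilde d\ge m/(m+1)$ by \eqref{bowen}. The interval
returned on $\Theta$ contains $\tilde d$, and $m$ is arbitrary. \qed

\begin{thebibliography}{99}

\bibitem{Birkhoff} G. Birkhoff, \emph{Extensions of Jentzsch's theorem},
Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{BCC} C. Bonanno, J.-R. Chazottes, and P. Collet,
\emph{Epsilon-distortion complexity for Cantor sets}, arXiv:0705.0895.

\bibitem{Brown} J. Brown, \emph{Rigorous high-order Hausdorff dimension
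estimation of limit sets of continued fraction iterated function systems via
B-splines}, arXiv:2604.20812.

\bibitem{CLUW} V. Chousionis, D. Leykekhman, M. Urba\'nski, and E. Wendt,
\emph{Rigorous Hausdorff dimension estimates for conformal fractals},
arXiv:2408.06330.

\bibitem{DL} R. De Leo, \emph{Rigorous computation of norm exponents of real
and complex self-projective IFS, with applications to circle packings,
continued fractions and the Levitt--Yoccoz gaskets}, arXiv:2611.36932.

\bibitem{FN} R. S. Falk and R. D. Nussbaum, \emph{$C^m$ eigenfunctions of
Perron-Frobenius operators and a new approach to numerical computation of
Hausdorff dimension}, arXiv:1601.06737.

\bibitem{FN2} R. S. Falk and R. D. Nussbaum, \emph{Hidden positivity and a new
approach to numerical computation of Hausdorff dimension: higher order
methods}, arXiv:2008.11150.

\bibitem{GK} C. W. Gear and I. G. Kevrekidis, \emph{Projective methods for
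stiff differential equations: problems with gaps in their eigenvalue spectrum},
SIAM J. Sci. Comput. \textbf{24} (2003), 1091--1106.

\bibitem{KWW} A. Korepanov, Y. Wei, and C. Wormell, \emph{Rigorous and
effective numerics for Liverani-Saussol-Vaienti maps}, arXiv:2610.01879.

\bibitem{LL} C. Litterer and T. Lyons, \emph{High order recombination and an
application to cubature on Wiener space}, Ann. Appl. Probab. \textbf{22}
(2012), 1301--1327.

\bibitem{Liverani} C. Liverani, \emph{Decay of correlations}, Ann. of Math. (2)
\textbf{142} (1995), 239--301.

\bibitem{Mane} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in
one-dimensional dynamics}, Comm. Math. Phys. \textbf{100} (1985), 495--524;
erratum, \textbf{112} (1987), 721--724.

\bibitem{MU1} R. D. Mauldin and M. Urba\'nski, \emph{Dimensions and measures in
infinite iterated function systems}, Proc. London Math. Soc. (3) \textbf{73}
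(1996), 105--154.

\bibitem{MU2} R. D. Mauldin and M. Urba\'nski, \emph{Parabolic iterated
function systems}, Ergodic Theory Dynam. Systems \textbf{20} (2000),
1423--1447.

\bibitem{MS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics},
Springer, Berlin, 1993.

\bibitem{Novak} E. Novak, \emph{Deterministic and stochastic error bounds in
numerical analysis}, Lecture Notes in Math., vol. 1349, Springer, Berlin, 1988.

\bibitem{PV} M. Pollicott and P. Vytnova, \emph{Hausdorff dimension estimates
applied to Lagrange and Markov spectra, Zaremba theory, and limit sets of
Fuchsian groups}, arXiv:2012.07083.

\bibitem{VW} P. Vytnova and C. Wormell, \emph{Hausdorff dimension of the
Apollonian gasket}, arXiv:2406.04922.

\bibitem{Wormell} C. Wormell, \emph{Efficient computation of statistical
properties of intermittent dynamics}, arXiv:2106.01498.

\end{thebibliography}
\end{document}
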